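\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gr}{\widetilde{\operatorname{Gr}}_2(V)}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[An $h$-principle for the curves of a great circle fibration]{Great circle fibrations whose pseudoholomorphic curves approximate every surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A fibration of a sphere by great circles defines a determined elliptic system for surfaces, generalizing the Cauchy--Riemann equations. In high dimensions we construct a smooth fibration whose smooth embedded solutions approximate every compact oriented surface. We show that taming symplectic forms need not exist on any odd sphere beyond $S^3$, and that in high dimensions Gromov compactness can fail even when they do.
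\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\begin{quote}
``\ldots all facts on $J$-curves \ldots\ extend to $E$-curves with an obvious change of terminology.''
M.~Gromov \cite[2.4.E]{Gromov85}, on $4$-manifolds, as quoted in \cite{Sikorav}.
\end{quote}
Let $V=\R^{2n+2}$. The fibers of a smooth fibration of $S^{2n+1}$ by oriented great circles span a family $X$ of oriented $2$-planes. An immersed oriented surface in $V$, or in a torus $V/\Lambda$, is an \emph{$X$-curve} if its tangent planes belong to $X$. Locally this is an elliptic system of $2n$ first order equations for $2n$ functions of two variables. The Hopf fibration gives the Cauchy--Riemann equations. A $2$-form \emph{tames} $X$ if it is positive on every plane of $X$.

McKay \cite{McKay} studied these fibrations for two purposes. One was the Blaschke conjecture, a proof of which has recently been announced \cite{OpenAI}. The other was to extend the theory of pseudoholomorphic curves to these systems. For that purpose he singled out the existence of a taming symplectic form as probably the most important thing to prove.

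When $n=1$ the theory works. The fibrations were classified by Gluck and Warner \cite{GluckWarner}, all of them are tamed \cite{McKayDual}, and their curves behave much like holomorphic curves \cite{Gromov85,McKayDual,Sikorav}. The related compactness theorem for differential inclusions in $2\times2$ matrices is due to \v{S}ver\'ak \cite{Sverak93}.

We prove that in high dimensions the opposite happens. \emph{For $n\ge1000$ there is a single smooth great circle fibration $X$ such that every continuous map of a compact oriented surface to $V$ is a uniform limit of smooth embedded $X$-curves} (theorem~\ref{thm:main} and corollary~\ref{cor:continuous}). Closed surfaces of every genus are allowed. So the classical solutions of a determined elliptic system can satisfy a $C^0$-dense $h$-principle. If the given map is an immersion, the approximating tangent planes stay within a prescribed small angle of the given ones.

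We also answer the taming question: for every $n\ge2$ some fibration has no taming form (theorem~\ref{thm:untamed}). Assuming a taming form does not rescue the theory. For $n\ge 1000$ there are tamed fibrations whose curves approximate all symplectic surfaces on which the symplectic form exceeds a fixed multiple of the area form. Gromov compactness therefore fails on the standard symplectic torus (corollary~\ref{cor:compactness}). All of our fibrations are deformations of Hopf fibrations.

The closest earlier work concerns differential inclusions. \v{S}ver\'ak \cite{Sverak95} showed that, with more than two unknown functions, ellipticity and the absence of rank one connections do not prevent oscillation. M\"uller and \v{S}ver\'ak \cite{MS} used convex integration to construct Lipschitz solutions of elliptic systems that are nowhere $C^1$. Our solutions are $C^\infty$, and we make no use of convex integration. The statement is closer in spirit to Rubel's universal ordinary differential equation \cite{Rubel}, but that equation owes its flexibility to its degeneracy, whereas ours is elliptic everywhere.

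Our main tool is an extension theorem: a compact nondegenerate family of disjoint great circles, of small enough dimension, is part of a fibration. Cahn, Gluck and Nuchi \cite{CGN} proved the complementary result that a germ of a fibration along one circle extends.

\section{Overview}
Section~\ref{sec:skew} defines skew families of planes and proves a lemma of linear algebra. Section~\ref{sec:tents} modifies the Hopf fibration of $\C^2$ over a disk so that it contains a given totally real plane. This is an instance of Gluck and Warner's description of fibrations by contractions. Section~\ref{sec:extension} makes many such modifications at once, in disjoint copies of $\C^2$, to prove the extension theorem. Section~\ref{sec:untamed} settles the taming question.

Section~\ref{sec:transplant} shows that a generic map from an almost complex manifold $N$ to a space of high dimension turns all holomorphic curves of $N$ into $X$-curves for one $X$. This resembles Tao's use of embeddings to prove universality of dynamical systems \cite{Tao}. The general position argument is of the kind used for totally skew embeddings \cite{GT}.

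We then need a manifold $N$ whose curves can describe every surface in $V$, although $N$ has far smaller dimension than $V$. Section~\ref{sec:writing} finds one $N$, independent of $V$, whose holomorphic curves can carry an arbitrary label at each point of a fine net. The colored nets and concentrated sections follow Donaldson \cite{Donaldson}. That holomorphic curves with bounded derivative have free parameters in every unit of area is a theme of Gromov \cite{Gromov99}. In section~\ref{sec:h} the labels record the approximate position and tangent plane of a surface, and a fixed map to a torus reads them off.

\section{Skew families}\label{sec:skew}
Give $V$ its Euclidean inner product, and let $\Gr$ be the manifold of oriented $2$-planes in $V$. It has dimension $4n$, and $T_P\Gr=\Hom(P,V/P)$. A \emph{skew family} is a smooth submanifold $Y\subset\Gr$, not necessarily closed, such that distinct planes of $Y$ meet only at $0$ and every nonzero $\xi\in T_PY$ is injective as a map $P\to V/P$.

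The complex lines of a complex structure $J$ on $V$ form the Hopf fibration $X_J\subset\Gr$, of dimension $2n$. Suppose that $\Psi_s$, $0\le s\le1$, is a smooth family of diffeomorphisms of $V\setminus0$, with $\Psi_0$ the identity, each real linear on every complex line. The images under $\Psi_1$ of the complex lines form a smooth great circle fibration. We call it a \emph{deformed Hopf fibration}.

A real subspace $S$ of a complex vector space is \emph{totally real} if it contains no complex line, that is, if $S\cap iS=0$.

\begin{lemma}\label{lem:sigma}
Let $P$ be a real plane with basis $p,q$, and let $S$ be a totally real subspace of a complex vector space $W$. Let $T\subset\Hom(P,S)$ be a linear subspace whose nonzero elements are injective. There is a real $2$-form $\sigma$ on $W$ such that
\[
\sigma(w,iw)>0\quad\text{and}\quad\sigma(\xi p,\xi q)>0
\]
for all nonzero $w\in W$ and $\xi\in T$.
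\end{lemma}
\begin{proof}
Suppose that $0$ lies in the convex hull of the bivectors $\xi p\wedge\xi q$, for $\xi$ in the unit sphere of $T$. Then $\sum\xi_\mu p\wedge\xi_\mu q=0$ for some nonzero $\xi_\mu\in T$. The sum depends only on the positive semidefinite tensor $\sum\xi_\mu\otimes\xi_\mu$. Diagonalizing that tensor, we can take the $\xi_\mu$ linearly independent. Then the $\xi_\mu p$ are independent, and Cartan's lemma gives $\xi_\mu q=\sum c_{\mu\nu}\xi_\nu p$ with $(c_{\mu\nu})$ symmetric. An eigenvector of this matrix gives a nonzero $\xi\in T$ with $\xi q$ a real multiple of $\xi p$, a contradiction.

So some $2$-form on $S$ is positive on all of these bivectors. As $S$ is totally real, it extends to a complex bilinear $2$-form on $W$. The real part of the extension vanishes on complex lines. Add to it a small multiple of a K\"ahler form.
\end{proof}

\section{Tents}\label{sec:tents}
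Let $E$ be a complex vector space of dimension $2$, and $P\subset E$ an oriented totally real plane with an inner product. Take an oriented orthonormal basis $p,q$ of $P$ and put $e_\pm=p\mp iq$. For $a,b\in\C$ define the plane
\[
\Pi(a,b)=\{ze_++(az+b\bar z)e_-\mid z\in\C\},
\]
oriented by $z$. The $\Pi(a,0)$ are the complex lines other than $\C e_-$, and $\Pi(0,1)=P$. Let $\Delta_P$ be the closed disk of lines $\Pi(a,0)$ with $|a|\le1$. Since $e_++ae_-=(1+a)p-i(1-a)q$,
\begin{equation}\label{eq:disk}
\Delta_P=\{\C p\}\cup\{\C(q+\tau p)\mid\Im\tau\ge0\}.
\end{equation}

Given $\varepsilon>0$, choose a smooth $h\colon[0,\infty)\to[0,1]$ with $h=1$ near $0$, $h=0$ on $[1+\varepsilon,\infty)$, and $|h'|<1$. The \emph{tent of height} $s\in[0,1]$ is the map
\begin{equation}\label{eq:tent}
ze_++aze_-\longmapsto ze_++\bigl(az+sh(|a|)\bar z\bigr)e_-\qquad(z\ne0).
\end{equation}
Rotating the basis $p,q$ multiplies $e_\pm$ by $e^{\pm i\theta}$, which changes neither $|a|$ nor $\bar ze_-$. So the tent does not depend on the basis.

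For fixed $z$, the tent sends $a$ to $a+sh(|a|)\bar z/z$. This is the identity plus a strict contraction, so it is a diffeomorphism of $\C$. Hence the tent is a diffeomorphism, equal to the identity where $|a|\ge1+\varepsilon$. It takes $\Pi(a,0)$ linearly onto $\Pi(a,sh(|a|))$. At height $1$ it takes $\C e_+$ to $P$.

As $\varepsilon\to0$, the points $(a,sh(|a|))$ with $|a|\le1+\varepsilon$ lie in arbitrarily small neighborhoods of the compact cone $\{(a,b)\mid 0\le b\le1-|a|\}$.

\begin{lemma}\label{lem:cone}
A $2$-form $\omega$ on $E$ that is positive on $P$ and on all complex lines is positive on $\Pi(a,b)$ for $0\le b\le1-|a|$.
\end{lemma}
\begin{proof}
Evaluate $\omega$ on the basis of $\Pi(a,b)$ given by $z=1,i$. The result is a real affine function of $(a,b)$ plus $(|a|^2-|b|^2)\,\omega(e_-,ie_-)$. It is affine along each segment $(a,b)=(re^{i\theta},1-r)$, $0\le r\le1$, and positive at both ends. So it is positive when $b=1-|a|$. It is also positive when $b=0$, and it is concave in $b$.
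\end{proof}

\section{Extending a skew family to a fibration}\label{sec:extension}
\begin{theorem}\label{thm:extension}
Let $K$ be a compact subset of a skew family $Y$ of dimension $k$, where $2n>\max(2k+4,5k)$. Then $K$ lies in a deformed Hopf fibration $X$. If a constant symplectic form $\omega$ is positive on the planes of $K$, we can take $X$ to be tamed by $\omega$.
\end{theorem}
\begin{proof}
\emph{Choice of complex structure.} For $P\in Y$, let $R_P\subset V$ be the preimage of the subspace of $V/P$ spanned by the images of all $\xi\in T_PY$. Identifying $V/P$ with $P^\perp$, we see that $R_P$ is the image of $P\oplus(T_PY\otimes P)$, a vector bundle of rank $2k+2$ over $Y$. So the planes lying in some $R_P$ form a smooth image of a manifold of dimension $k+4k$. The planes lying in some $P\oplus Q$, with $P\ne Q$ in $Y$, form a smooth image of a manifold of dimension $2k+4$.

Take a complex structure $J_0$, tamed by $\omega$ if $\omega$ is given. The group $\operatorname{GL}(V)$ is transitive on $\Gr$, and $X_{J_0}$ has codimension $2n$. By Sard's theorem, almost every translate of $X_{J_0}$ misses both of the above sets. So there is a complex structure $J$ near $J_0$, still tamed by $\omega$, for which every $R_P$ and every $P\oplus Q$ is totally real. From now on $i$ acts on $V$ by $J$.

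Put $E_P=P\oplus iP$ and $W_P=V/E_P$. Then $E_P\cap E_Q=0$ for $P\ne Q$, and $R_P/P$ is a totally real subspace of $W_P$.

\emph{Thickening.} Let $\mathcal G$ be the Grassmannian of complex $2$-planes in $V$. Its tangent space at $E_P$ is $\Hom_\C(E_P,W_P)=\Hom_\R(P,W_P)$. The derivative of $P\mapsto E_P$ is the inclusion of $T_PY\subset\Hom(P,R_P/P)$ into this space.

The conditions in lemma~\ref{lem:sigma} are open and convex. A partition of unity therefore gives forms $\sigma$ on the $W_P$, smooth in $P$, satisfying them with $T=T_PY$. Each $\sigma$ is nondegenerate, so the quadratic form $\xi\mapsto\sigma(\xi p,\xi q)$ on $\Hom_\R(P,W_P)$ has signature $(2n-2,2n-2)$. It is positive on $T_PY$. Choose a maximal positive subbundle $U'$ of the orthogonal complement of $TY$ for this form. Then $U=TY\oplus U'$ is positive, of rank $2n-2$.

Let $\xi\in U_P$ be nonzero. Then $\xi p\ne0$. Also $\xi q+\tau\xi p\ne0$ when $\Im\tau\ge0$, because otherwise
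\[
\sigma(\xi p,\xi q)=-(\Im\tau)\,\sigma(\xi p,i\xi p)\le0 .
\]
By \eqref{eq:disk} and a count of dimensions, restriction is an isomorphism
\begin{equation}\label{eq:iso}
U_P\longrightarrow\Hom_\C(\ell,W_P)\qquad\text{for every }\ell\in\Delta_P .
\end{equation}

Let $B$ be a small neighborhood of the zero section $Y$ in the total space of $U'$. With an exponential map of $\mathcal G$, extend $P\mapsto E_P$ to a smooth map $y\in B\mapsto E_y\in\mathcal G$ whose derivative along $Y$ is an isomorphism onto $U$. Let $P_y\subset E_y$ be the orthogonal projection of the plane of $Y$ over which $y$ lies. After shrinking $B$, this is an oriented totally real plane. Section~\ref{sec:tents} gives planes $\Pi_y(a,b)\subset E_y$.

The pairs $(y,\ell)$, with $y\in B$ and $\ell$ a complex line in $E_y$, form a manifold of dimension $2n$. Map it to $X_J$ by $(y,\ell)\mapsto\ell$. On the compact set where $y\in K$ and $\ell\in\Delta_y$, this map is injective, because distinct $E_P$ meet only at $0$. It is also a local diffeomorphism there: varying $\ell$ alone gives $\Hom_\C(\ell,E_y/\ell)$, and \eqref{eq:iso} gives the quotient of $T_\ell X_J$ by that subspace. So for some neighborhood $B'$ of $K$ in $B$ and all small $\varepsilon>0$, it takes
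\[
\{(y,\Pi_y(a,0))\mid y\in B',\ |a|<1+2\varepsilon\}
\]
diffeomorphically onto an open set $O\subset X_J$.

\emph{Raising the tents.} Choose a smooth $\chi\colon B'\to[0,1]$ with compact support, equal to $1$ on $K$. A nonzero vector whose complex line lies in $O$ determines a point $y\in B'$, smoothly. Let $\Psi_s$ act on it by the tent of height $s\chi(y)$ in $E_y$. Let $\Psi_s$ fix all other vectors. This is a diffeomorphism of the cone over $O$, and it is the identity outside the cone over a compact subset of $O$. So it is a diffeomorphism of $V\setminus0$. It is real linear on each complex line, and the resulting fibration $X$ contains $\Pi_P(0,1)=P$ for every $P\in K$.

Suppose that $\omega$ is given. By lemma~\ref{lem:cone} and compactness, $\omega$ is positive on $\Pi_y(a,b)$ for $y$ near $K$ and $(a,b)$ near the cone. So $\omega$ tames $X$ if $B'$ and $\varepsilon$ are small.
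\end{proof}

\begin{corollary}\label{cor:links}
If $n\ge3$, any finite set of pairwise disjoint oriented great circles in $S^{2n+1}$ consists of fibers of one smooth great circle fibration.
\end{corollary}
This is false on $S^3$, where all pairs of fibers have the same linking number.

\section{Fibrations that no form tames}\label{sec:untamed}
\begin{theorem}\label{thm:untamed}
For every $n\ge2$, some deformed Hopf fibration of $S^{2n+1}$ is tamed by no $2$-form.
\end{theorem}
\begin{proof}
It is enough to find planes of $X$ whose bivectors have a vanishing positive linear combination. For $n\ge3$, take the coordinate planes with both orientations. The convex hull of their bivectors contains $0$ in its interior. Perturb them so that they meet pairwise only at $0$, and apply theorem~\ref{thm:extension} with $k=0$.

For $n=2$ we use three tents in $\C^3$. Take $h$ as in section~\ref{sec:tents} with $\varepsilon=1$. Take a smooth $\gamma\colon\C\to[-1,1]$, supported in $|c|\le1/5$, with $\gamma(\pm1/10)=1$ and $\gamma(\pm i/10)=-1$. Consider the map that fixes $z_2,z_3$ and replaces $z_1$ by
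\[
z_1+2s\,h\bigl(|z_1|/(2|z_2|)\bigr)\,\gamma(z_3/z_2)\,\bar z_2 .
\]
It is a diffeomorphism of $\C^3\setminus0$ for the same reason as \eqref{eq:tent}, and it is real linear on complex lines. Its support lies in $\{|z_1|\le4|z_2|,\ |z_3|\le|z_2|/5\}$. The three cyclic permutations of this set are disjoint in $\C^3\setminus0$, so we can apply the map and its two cyclic permutations simultaneously.

At $s=1$ the fibration contains the four planes $z\mapsto(b\bar z,z,cz)$ with $(b,c)=(2,\pm1/10)$ and $(-2,\pm i/10)$. Let $\beta_\mu$ be the unit bivector of the $\mu$th coordinate axis. Using the bases given by $z=1,i$, the average of the four bivectors is $-4\beta_1+\beta_2+\beta_3/100$. Adding its cyclic permutations gives a negative multiple of $\beta_1+\beta_2+\beta_3$. The four complex lines through $(1,\pm1,\pm1)$ have not moved, and the average of their bivectors is $\beta_1+\beta_2+\beta_3$.
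\end{proof}

\section{Transplanting holomorphic curves}\label{sec:transplant}
Fix a lattice $\Lambda\subset V$, and let $\T=V/\Lambda$. We identify every tangent space of $\T$ with $V$.

\begin{proposition}\label{prop:transplant}
Let $N$ be an almost complex manifold of real dimension $d$, with $4d<\dim V$. Let $N_1\subset N$ be compact, and let $\varphi\colon N\to\T$ be smooth. There are immersions $\varphi'\colon N\to\T$, as close as we like to $\varphi$ in $C^\infty$ on $N_1$, such that
\[
K=\{d\varphi'(\ell)\mid \ell\text{ a complex line in }T_xN,\ x\in N_1\}
\]
is a compact subset of a skew family of dimension $2d-2$.
\end{proposition}
\begin{proof}
Consider two conditions on a map $F$ from $N$ to a vector space or torus.
\begin{enumerate}
\item[(i)] $F$ is an immersion, and $dF(T_xN)\cap dF(T_yN)=0$ for $x\ne y$.
\item[(ii)] In local coordinates, $D^2F(u,v)+dF(w)\ne0$ for all $u,v,w\in T_xN$ with $u\ne0$ and $v\ne0$.
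\end{enumerate}
The map $x\mapsto(x,x\otimes x)$ on a Euclidean space satisfies both, since its derivative is $v\mapsto(v,x\otimes v+v\otimes x)$ and symmetric products of nonzero vectors are nonzero. So does its composition $\iota$ with any embedding of $N$ into that Euclidean space.

Put $\varphi'=\varphi+M\iota$, where $M$ is a linear map to $V$. Each way for $\varphi'$ to violate (i) or (ii) is an equation $\mu+M\nu=0$ in $V$. Here $\mu$ and $\nu$ depend smoothly on at most $4d$ parameters, and $\nu\ne0$ because $\iota$ satisfies the conditions. The solutions, as pairs consisting of a parameter and a map $M$, form countably many manifolds of dimension less than that of the space of maps $M$. Hence $\varphi'$ satisfies (i) and (ii) for almost every $M$.

The complex lines tangent to $N$ form a manifold of dimension $2d-2$. By (i), distinct lines have images under $d\varphi'$ meeting only at $0$. Take a nonzero tangent vector to this manifold at $\ell\subset T_xN$. Let $u\in T_xN$ be its projection, and let $\xi\colon P\to V/P$ be its image, where $P=d\varphi'(\ell)$. If $u\ne0$, then modulo $d\varphi'(T_xN)$ the map $\xi$ is $d\varphi'(v)\mapsto D^2\varphi'(u,v)$, which is injective by (ii). If $u=0$, then $\xi$ comes from a nonzero complex linear map $\ell\to T_xN/\ell$, and again is injective.

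So $\ell\mapsto d\varphi'(\ell)$ is an injective immersion. Over a relatively compact open neighborhood of $N_1$ it is an embedding, and its image there is a skew family.
\end{proof}

Theorem~\ref{thm:extension} applies to $K$ when $n\ge5d-4$. We then obtain one fibration $X$ such that $\varphi'$ takes every immersed holomorphic curve in $N_1$ to an $X$-curve. The same proof works with $V$ in place of $\T$. Taking $d=2$:

\begin{corollary}\label{cor:surface}
If $n\ge6$, every closed oriented surface in $V$ becomes, after a $C^\infty$-small perturbation, an $X$-curve for some deformed Hopf fibration $X$.
\end{corollary}
Here $X$ depends on the surface. The rest of the paper removes that dependence.

\section{Writing labels on a Riemann surface}\label{sec:writing}
\subsection{Nets}
Let $(\Sigma,g)$ be a closed connected oriented Riemannian surface, with the associated complex structure. For each $p\in\Sigma$ choose a holomorphic coordinate $\zeta_p$ onto a disk $|\zeta_p|<2r$, with $\zeta_p(p)=0$, isometric at $p$. We obtain these from a finite atlas by translating and rescaling, so that estimates are uniform in $p$. Take $r$ so small that every $\zeta_p$ is $1.01$-bi-Lipschitz.

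For a large integer $j$, measure distances and derivatives in the metric $j^2g$, and put $z_p=j\zeta_p$. Choose a maximal set of points at mutual distance at least $1$, and call it the \emph{net}. It has $O(j^2)$ points, and every point of $\Sigma$ lies within distance $1$ of it.

For large $j$, at most $49$ net points lie within distance $3$ of a given net point, itself included: compare the areas of disks of radii $1/2$ and $7/2$. So we can color the net with $49$ colors so that points of the same color are at distance at least $3$. Let $D_p=\{|z_p|\le1.25\}$.

\subsection{The target}
Let $H\to\CP^1$ be the hyperplane bundle with its usual Hermitian metric. Let $N$ be the fiber product over $\CP^1$ of $49$ copies of the bundle $\mathbb P(\C\oplus H\oplus H)$, one for each color $c$. This is a compact complex manifold of real dimension $198$. Fix a metric on it. Write the component of color $c$ as $[u_c:v_c:w_c]$. Given an integer $t$, define
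\[
R_c=\bigl(|u_c|/|v_c|\bigr)^{1/t}\in[0,\infty],\qquad Z_c=w_c/v_c\in\C .
\]
The first is defined where $(u_c,v_c)\ne0$, and the second where $v_c\ne0$. Along our curves, $R_c$ will measure the distance to the nearest net point of color $c$. The function $Z_c$ will display that point's label and local coordinate.

\begin{lemma}\label{lem:writing}
Given a positive integer $m$ and $0<\eta<0.01$, there are an integer $t$ and a constant $C$ with the following property. For every $(\Sigma,g)$, every large enough $j$, and every assignment of labels $\lambda_p\in\{5,10,\dots,5m\}$ to the net points, there is a holomorphic map $G\colon\Sigma\to N$ along which:
\begin{enumerate}
\item $|dG|\le C$, and $|w_c|\le C(|u_c|+|v_c|)$ for all $c$;
\item if $p$ has color $c$, then on $D_p$
\[
R_c=|z_p|(1+e_1),\qquad Z_c=\lambda_p+z_p+e_2,
\]
where $e_1,e_2$ and their first derivatives are at most $\eta$ in size;
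\item $R_c\ge1.22$ outside the disks $D_p$ of color $c$.
\end{enumerate}
\end{lemma}
It is essential that $t$ and $C$ do not depend on $\Sigma$, $g$ or $j$.

\begin{proof}
Let $t\ge4$. We write $C_0$ for absolute constants, and $o(1)$ for terms tending uniformly to $0$ as $j\to\infty$ with $\Sigma,g,t,m$ fixed.

Choose a holomorphic map $\pi\colon\Sigma\to\CP^1$ of degree so large that $L=\pi^*H$ has $H^1(\Sigma,L)=0$. Near each $p$, pull back one of the two standard sections of $H$ and multiply by a constant, to get a holomorphic frame $s_p$ of $L$ with $|s_p(p)|=1$ and $|s_p|\le2$. Shrink $r$ so that $s_p$ has no zeros on the chart.

Let $\chi$ be a smooth function on $\C$ with values in $[0,1]$, supported in $|\zeta|\le r$ and equal to $1$ on $|\zeta|\le r/2$. For $k=t-1,t$, the $L$-valued forms $\bar\partial(\chi(\zeta_p))\zeta_p^{-k}s_p$ are smooth, with bounds independent of $p$. Since $H^1(\Sigma,L)=0$, they equal $\bar\partial$ of smooth sections that are bounded independently of $p$. Subtract these sections from $\chi(\zeta_p)\zeta_p^{-k}s_p$ and divide by $j^k$. We obtain meromorphic sections of $L$ satisfying
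\[
\psi_{p,k}=\chi(\zeta_p)\,z_p^{-k}s_p+O(j^{-k})
\]
on all of $\Sigma$. Summing over the net points of color $c$, put
\[
u_c=1,\qquad v_c=\sum\psi_{p,t},\qquad w_c=\sum\bigl(\psi_{p,t-1}+\lambda_p\psi_{p,t}\bigr).
\]
Together with $\pi$ these define $G$, which extends holomorphically across the poles. There are $O(j^2)$ terms and $k\ge3$, so the errors $O(j^{-k})$ add up to $o(1)$.

Fix $x\in\Sigma$. The net points $q$ with $\chi(\zeta_q(x))\ne0$ lie in the chart $\zeta_x$ and are separated by distance $1$. So the sum of $|z_q(x)|^{-3}$, over those with $|z_q(x)|\ge1$, is at most $C_0$. For $1\le R\le2$ and $k=t-1,t$, it follows that
\begin{equation}\label{eq:tail}
\sum_{|z_q(x)|\ge R}\chi(\zeta_q(x))\,|z_q(x)|^{-k}\,|s_q(x)|\le C_0R^{-t}.
\end{equation}

Let $p$ have color $c$. On the disk $|z_p|\le1.3$, every other $q$ of color $c$ has $|z_q|\ge1.6$ wherever $z_q$ is defined. So on that disk, for large $j$,
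\begin{equation}\label{eq:core}
v_c=z_p^{-t}(1+\alpha)s_p,\qquad w_c=z_p^{-t}(\lambda_p+z_p+\beta)s_p,
\end{equation}
where $\alpha,\beta$ are holomorphic and
\[
|\alpha|+|\beta|\le C_0m\,(1.3/1.6)^t+o(1).
\]
Moreover $|s_p|=1+o(1)$ in $C^1$ there. Choose $t$ large in terms of $m$ and $\eta$, and then $j$ large. The Cauchy estimates give (2). We also get $R_c\ge(1-\eta)|z_p|$ on the whole disk $|z_p|\le1.3$. Outside all such disks of color $c$, \eqref{eq:tail} gives $|v_c|\le C_0\,1.3^{-t}+o(1)\le1.22^{-t}$. This proves (3).

Finally, use the standard trivializations of $H$. On the disks $|z_p|\le1.3$ of color $c$, the affine coordinates $1/v_c$ and $w_c/v_c$ are bounded in terms of $m$ and $t$, by \eqref{eq:core}. Outside the disks $|z_p|<1$ of color $c$, the affine coordinates $v_c$ and $w_c$ are bounded in terms of $m$, by \eqref{eq:tail}. Every point has a disk of radius $0.1$ about it in one of these two regions, and $|d\pi|=o(1)$. The Cauchy estimates give (1).
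\end{proof}

\section{The $h$-principle}\label{sec:h}
We now build a map that reads the labels.

\begin{proposition}\label{prop:universal}
Let $n\ge1000$ and $0<\delta<1$. There is a compact subset $K$ of a skew family of dimension $394$ with the following property. Every smooth immersion $f\colon\Sigma\to\T$ of a closed oriented surface is the uniform limit of smooth immersions $f_j$ whose tangent planes lie in $K$, and which satisfy
\begin{equation}\label{eq:close}
|df_j(v)-df(v)|\le\delta\,|df(v)|\qquad\text{for all }v\in T\Sigma .
\end{equation}
\end{proposition}
\begin{proof}
Rescale so that the nonzero vectors of $\Lambda$ are longer than $100$. Weighted averages then make sense, and are smooth, for points of $\T$ at mutual distance less than $10$. Let $0<\eta<0.01$, to be chosen below in terms of $\delta$ alone.

\emph{The reading map.} The pairs $(x,A)$, with $x\in\T$ and $A\colon\C\to V$ a real linear isometric embedding, form a compact set. Choose a finite $\eta$-dense subset and list it as $(x_\lambda,A_\lambda)$, for $\lambda=5,10,\dots,5m$. On the union of the disks of radius $2$ about these labels, define
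\[
\theta(\lambda+z)=x_\lambda+A_\lambda z\qquad(|z|<2).
\]
Take $t$ and $C$ from lemma~\ref{lem:writing}. Let $N_0\subset N$ be the open set on which
\begin{itemize}
\item every $R_c$ is defined, and some $R_c<1.1$;
\item for the colors with $R_c\le1.2$, the points $\theta(Z_c)$ are defined and are at mutual distance less than $10$.
\end{itemize}
Fix once and for all a smooth $\rho\colon[0,\infty]\to[0,1]$, equal to $1$ on $[0,1.1]$ and to $0$ on $[1.15,\infty]$. Define the smooth map
\[
\varphi\colon N_0\to\T,\qquad\varphi=\frac{\sum_c\rho(R_c)\,\theta(Z_c)}{\sum_c\rho(R_c)} .
\]
Let $N_1\subset N$ be the set on which
\begin{itemize}
\item $|w_c|\le C(|u_c|+|v_c|)$ for every $c$, and some $R_c\le1.05$;
\item for the colors with $R_c<1.22$, each $Z_c$ is within $1.5$ of a label, and the points $\theta(Z_c)$ are at mutual distance at most $5$.
\end{itemize}
This set is closed in $N$, hence compact, and it lies in $N_0$. Apply proposition~\ref{prop:transplant} to $N_0$, $N_1$ and $\varphi$, with $d=198$. Choose $\varphi'$ so that $\varphi'-\varphi$ and its derivative are smaller than $\delta/(2+2C)$ on $N_1$. This gives $K$, in a skew family of dimension $394$. No surface has been used so far.

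\emph{Approximating a surface.} We can assume that $\Sigma$ is connected. Let $g$ be the metric induced by $f$, and let $jf$ be $f$ followed by multiplication by $j$ on $\T$. The map $jf$ induces the metric $j^2g$. On each disk $D_p$,
\[
jf=jf(p)+A_pz_p+o(1)
\]
in $C^1$, uniformly in $p$, where $A_p$ is isometric. Choose the label $\lambda_p$ so that $(x_{\lambda_p},A_{\lambda_p})$ is within $\eta$ of $(jf(p),A_p)$, and take $G$ from lemma~\ref{lem:writing}.

If $R_c<1.22$ at $G(x)$, then by (3) the point $x$ lies in a disk $D_p$ of color $c$. By (2), for large $j$, the difference $\theta(Z_c\circ G)-jf$ and its derivative are at most $4\eta$ on that disk. Every $x$ has $|z_p(x)|\le1.01$ for some net point $p$, so some $R_c\le1.05$ at $G(x)$. Together with (1), this shows that $G(\Sigma)\subset N_1$.

By (2) again, the weights $\rho(R_c\circ G)$ have derivatives bounded by an absolute constant, and their sum is at least $1$. Hence
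\[
\varphi\circ G-jf=\frac{\sum_c\rho(R_c\circ G)\,\bigl(\theta(Z_c\circ G)-jf\bigr)}{\sum_c\rho(R_c\circ G)}
\]
has $C^1$ norm at most an absolute constant times $\eta$. We choose $\eta$ at the outset to make this less than $\delta/2$. Since $|dG|\le C$, the $V$-valued function $F_j=\varphi'\circ G-jf$ and its derivative are then smaller than $\delta$, in the metric $j^2g$. Put
\[
f_j=f+F_j/j .
\]
Then $|f_j-f|\le\delta/j$ and \eqref{eq:close} holds, so $f_j$ is an immersion. Moreover $df_j=j^{-1}d\varphi'\circ dG$. Because $G$ is holomorphic, the oriented tangent planes of $f_j$ lie in $K$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge1000$, let $0<\delta<1$, and let $\T=V/\Lambda$ be a torus.
\begin{enumerate}
\item There is a deformed Hopf fibration $X$ of $S^{2n+1}$ with the following property. Every smooth immersion $f$ of a compact oriented surface, with or without boundary, into $V$ or $\T$ is the uniform limit of smooth $X$-curves $f_j$ satisfying \eqref{eq:close}. If $f$ is an embedding, so is $f_j$ for large $j$.
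\item Given a constant symplectic form $\omega$ and $\kappa>0$, there is a deformed Hopf fibration tamed by $\omega$ for which the same holds whenever $f^*\omega$ is at least $\kappa$ times the induced area form.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $K$ from proposition~\ref{prop:universal}. Since $2n>5\cdot394$, theorem~\ref{thm:extension} gives a fibration $X$ containing $K$. An immersion of a surface with boundary extends, by general position, to an immersion of a closed surface. An immersion into $V$ projects to $\T$, and its approximations $f+F_j/j$ lift back to $V$. This proves the approximation statement in (1).

Suppose that $f$ is an embedding. The function $f_j-f$ is $\delta$-Lipschitz in the induced metric and $\delta<1$, so $f_j$ separates distinct points closer together than some distance independent of $j$. For large $j$ it separates all other pairs, by uniform convergence.

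For (2), write $\omega(P)$ for the value of $\omega$ on an oriented orthonormal basis of $P$. Shrink $\delta$ so that, under \eqref{eq:close}, the bound $\omega\ge\kappa$ on a tangent plane of $f$ implies $\omega\ge\kappa/2$ on the corresponding tangent plane of $f_j$. Apply the tamed case of theorem~\ref{thm:extension} to the compact set $\{P\in K\mid\omega(P)\ge\kappa/2\}$.
\end{proof}

\begin{corollary}\label{cor:continuous}
For the fibration $X$ of theorem~\ref{thm:main}(1), every continuous map of a compact oriented surface to $V$ is a uniform limit of smooth embedded $X$-curves.
\end{corollary}
\begin{proof}
Since $\dim V\ge5$, the map is a uniform limit of smooth embeddings.
\end{proof}

\begin{corollary}\label{cor:compactness}
For $n\ge1000$, the standard symplectic form on $\R^{2n+2}/\mathbb Z^{2n+2}$ tames a great circle fibration $X$ for which Gromov compactness fails. There are smooth embedded tori that are $X$-curves, in one homology class and with uniformly bounded derivatives, converging uniformly to a smooth embedded torus with no tangent plane in $X$.
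\end{corollary}
\begin{proof}
Take $X$ from theorem~\ref{thm:main}(2) with $\kappa=1/2$. Start with the torus given by a complex coordinate axis. The codimension of $X$ is $2n>2$. By jet transversality, a $C^1$-small perturbation $f$ of this torus has no tangent plane in $X$, with either orientation. Apply the theorem to $f$.
\end{proof}

\section{Further remarks}
The bound $n\ge1000$ comes from the number of colors, and no effort has been made to lower it. I do not know the least $n$ for which theorem~\ref{thm:main} holds. The bound $n\ge2$ in theorem~\ref{thm:untamed} is sharp, by \cite{McKayDual}.

The fibrations of theorem~\ref{thm:main} are built with cutoff functions, and they are special: each contains the Gauss images of all the holomorphic curves in a region of another manifold, or in the tamed case a part of those images. The argument leaves open what happens for real analytic fibrations and for generic ones. It does show that ellipticity, a taming form and deformability to the Cauchy--Riemann equations, taken together, are not enough for a compactness theorem.

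\end{document}
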